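\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\df}{\overset{\text{def}}{=}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{\textbf{From Closed to Open Systems: Optimal Quantum Acceleration Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum acceleration limit bounds the rate of change of the speed of a pure state by the standard deviation of the time derivative of the Hamiltonian. Cafaro, Corda, Bahreyni, and Alanazi [arXiv:2410.11030] studied its saturation for a single qubit. In this paper, we obtain an acceleration limit for finite-dimensional states of any rank under time-dependent Lindblad dynamics. It has the same form for every monotone metric that reduces to the Fubini-Study metric on pure states, and its coefficients are sharp for each of them. For the Bures metric, we prove that the limit is exact. Given any driven generator in minimal form, any full-rank state of the system, and any speed, it equals the supremum of the accelerations reachable with an ancilla and time-independent couplings. The maximum over states is a semidefinite program, which we solve in closed form for a decaying qubit. For closed systems of any dimension and rank, we find all evolutions that saturate the limit, together with the largest acceleration allowed by given spectra. Three explicit examples illustrate the results.
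\end{abstract}

\maketitle

\section{Introduction}

How fast a quantum state can change is a basic question in quantum control and quantum information. For a closed system in a pure state, the Mandelstam-Tamm bound \cite{MT} rests on the fact that the Fubini-Study speed equals the energy uncertainty $\sigma_{H}$ \cite{AA}. For mixed states and open systems, the speed is measured with the Bures metric \cite{taddei} or with another metric that contracts under quantum channels \cite{pires}. A review can be found in Ref. \cite{DC}.

The speed itself cannot be changed at will. Pati \cite{pati} and Alsing and Cafaro \cite{AC} proved that a pure state evolving under a Hamiltonian $H(t)$ obeys
\begin{equation}
|\partial_t\sigma_{H}|\leq\sigma_{\dot H}, \label{QAL}
\end{equation}
where $\hslash=1$ here and below. Cafaro, Corda, Bahreyni, and Alanazi \cite{CCBA} compared the two proofs and gave Bloch-vector conditions for a qubit to saturate Eq. (\ref{QAL}) and to reach the largest value of the bound. They left open the treatment of higher dimensions and of mixed states, where the choice of metric is not unique. Pati asked for an acceleration limit for open systems. Related work has treated two interacting qubits \cite{shi} and has bounded the growth of the standard deviation of an observable in closed \cite{hamazaki,redjem} and open \cite{bahreyni1,bahreyni2} systems. Outside pure unitary dynamics, however, $\sigma_H$ is no longer the speed of the state. A thermal state, for instance, is at rest although $\sigma_H>0$.

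The closest results for open systems come from the study of Fisher information. Ito and Dechant \cite{ito} showed that an undriven classical Markov process can only slow down. The dissipation of quantum Fisher information under Lindblad dynamics was computed in Refs. \cite{lu,scandi}. In metrology, Wan and Lasenby \cite{WL} derived state-dependent bounds on the growth rate of the Bures Fisher information. Operator-norm versions were developed in Refs. \cite{kurdzialek,das} and applied to time-dependent models in Ref. \cite{previdi}. All of these optimize over equivalent representations of the noise, an idea that goes back to Refs. \cite{fujiwara,DCS,zhou}. If a time delay of the driving is taken as the parameter, they give an upper bound on the Bures acceleration. They concern one metric only and, to our knowledge, their attainability has been established in general only in the limits of short or long sensing time.

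In this paper, we pursue three goals. First, we prove a single acceleration limit that holds for all regular monotone metrics and for states of any rank (Result 1). Its Bures case is the inequality of Ref. \cite{WL} applied to a time delay, and we claim no novelty for that case. Second, we prove that for the Bures metric this limit is the exact optimum at every speed, for each generator and each full-rank state of the system (Result 2). This is our main result. Third, we solve the saturation problem of Ref. \cite{CCBA} in every dimension, for every rank and every regular metric (Result 3).

The presentation proceeds as follows. In Section II, we derive the limit for open systems. In Section III, we prove its optimality. In Section IV, we turn to closed systems. Section V contains three examples, and Section VI our conclusions. Technical steps are collected in Appendixes A, B, and C.

\section{Quantum acceleration limit for open systems}

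We consider a $d$-level system governed by the master equation \cite{lindblad}
\begin{equation}
\dot\rho=\cL_t\rho\df-i[H,\rho]+\sum_{k=1}^{m}\Big(J_k\rho J_k^\dagger-\frac12\{J_k^\dagger J_k,\rho\}\Big), \label{ME}
\end{equation}
where $H(t)$ and the jump operators $J_k(t)$ are continuously differentiable. We write $\langle O\rangle\df\tr(\rho O)$, and $\sigma_G$ for the standard deviation of an observable $G$. The Hilbert-Schmidt norm is $\|\cdot\|_2$, and $\cL^\dagger$ is defined by $\tr(S\,\cL\rho)=\tr(\rho\,\cL^\dagger S)$.

\subsection{The speed of a mixed state}

Up to normalization, the Riemannian metrics that contract under all channels are labeled by the positive operator monotone functions $f$ with $f(1)=1$ and $f(x)=xf(1/x)$ \cite{petz}. Those with $f(0)>0$ are called regular, and they are the ones that extend to pure states \cite{sudar}. If $\rho$ has eigenvalues $p_i$ and $X$ is Hermitian, we set, in an eigenbasis of $\rho$,
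\begin{equation}
\|X\|_\rho^2\df\frac{f(0)}{2}\sum_{i,j}\frac{|X_{ij}|^2}{p_jf(p_i/p_j)}. \label{metric}
\end{equation}
The denominator is extended by continuity to vanishing eigenvalues. A term with $p_i=p_j=0$ counts as $0$ if $X_{ij}=0$ and as $+\infty$ otherwise. The speed and the acceleration are
\begin{equation}
v(t)\df\|\dot\rho(t)\|_{\rho(t)},\qquad a(t)\df\limsup_{\epsilon\downarrow0}\frac{v(t+\epsilon)-v(t)}{\epsilon}.
\end{equation}
When $\rho$ has full rank and $v>0$, $a$ is the ordinary derivative of $v$. The normalization in Eq. (\ref{metric}) gives $v=\sigma_H$ for pure unitary dynamics, whatever $f$ is. The Bures metric corresponds to $f(x)=(1+x)/2$, and then $4v^2$ is the quantum Fisher information for time.

We need two standard representations. The function $x/f(x)$ is operator monotone, so it is a mixture of weighted harmonic means \cite{kubo}. That is, $1/f(x)=\int_{[0,1]}(sx+1-s)^{-1}d\mu(s)$ for a unique probability measure $\mu$. The condition $f(x)=xf(1/x)$ makes $\mu$ symmetric under $s\mapsto1-s$. Letting $x\to0$ then gives $\int[s(1-s)]^{-1}d\mu=2/f(0)$. Hence $d\nu\df f(0)\,d\mu/[2s(1-s)]$ is a symmetric probability measure on $(0,1)$, and
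\begin{equation}
\|X\|_\rho^2=\int Q_s(\rho,X)\,d\nu(s),\qquad Q_s(\rho,X)\df\sum_{i,j}\frac{s(1-s)|X_{ij}|^2}{sp_i+(1-s)p_j}. \label{mix}
\end{equation}
For the Bures metric, $\nu$ is concentrated at $s=1/2$. The second representation is a variational formula of the type used in Ref. \cite{kosaki},
\begin{equation}
Q_s(\rho,X)=\sup_S\big[\re\tr(SX)-N_s(S)\big],\qquad N_s(S)\df\frac{\langle S^\dagger S\rangle}{4s}+\frac{\langle SS^\dagger\rangle}{4(1-s)}, \label{var}
\end{equation}
where $S$ ranges over all operators. It follows by maximizing over each entry $S_{ij}$ separately, and it holds for $\rho$ of any rank.

For an observable $G$, the quantity $I_\rho(G)\df\|-i[G,\rho]\|_\rho^2$ is Hansen's metric adjusted skew information \cite{hansen}. Eq. (\ref{mix}) gives
\begin{equation}
I_\rho(G)=\sum_{i,j}c(p_i,p_j)|G_{ij}|^2,\qquad c(x,y)\df\frac{f(0)(x-y)^2}{2yf(x/y)}=\frac{x+y}{2}-\int\frac{xy\,d\nu(s)}{sx+(1-s)y}. \label{skew}
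\end{equation}
The kernel $c$ is continuous on $[0,1]^2$, so $I_\rho(G)$ is continuous in $\rho$ and $G$. Since $c\leq(x+y)/2$ and $G$ may be shifted by its mean, $I_\rho(G)\leq\sigma_G^2$. Equality holds for pure states.

\subsection{Derivation of the limit}

Put $J_0\df\id$. For a Hermitian matrix $\xi=(\xi_{kl})_{k,l=0}^m$, define as in Refs. \cite{WL,kurdzialek}
\begin{align}
B_\xi&\df\dot H+\frac i2\sum_{k=1}^m\big(J_k^\dagger\dot J_k-\dot J_k^\dagger J_k\big)+\sum_{k,l=0}^m\xi_{kl}J_k^\dagger J_l, \label{B}\\
D_k&\df\dot J_k-i\sum_{l=0}^m\xi_{kl}J_l,\qquad A_\xi\df\sum_{k=1}^mD_k^\dagger D_k. \label{A}
\end{align}
Our aim is to establish the following statement.

\medskip
\noindent\emph{Result 1.} For every regular metric and every $\xi$, any solution of Eq. (\ref{ME}) satisfies, at each time with $0<v<\infty$,
\begin{equation}
a\leq\sqrt{I_\rho(B_\xi)}+\frac{\langle A_\xi\rangle}{2v}\leq\sigma_{B_\xi}+\frac{\langle A_\xi\rangle}{2v}. \label{main}
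\end{equation}
Moreover, if $v(t_0)<\infty$ and $\xi(t)$ is continuous, then for $t\geq t_0$
\begin{equation}
v(t)\leq\Big[v(t_0)^2+\int_{t_0}^t\langle A_\xi\rangle\,dt'\Big]^{1/2}+\int_{t_0}^t\sqrt{I_\rho(B_\xi)}\,dt'. \label{finite}
\end{equation}

The rightmost expression in Eq. (\ref{main}) has the same form for all metrics, and it is $\sigma_{\dot H}$ for a closed system.

We start from two identities, valid for every operator $S$ and derived in Appendix A:
\begin{align}
\dot\cL^\dagger S&=i[B_\xi,S]+\sum_{k=1}^m\big(D_k^\dagger[S,J_k]+[J_k^\dagger,S]D_k\big), \label{id1}\\
\cL^\dagger(S^\dagger S)-(\cL^\dagger S^\dagger)S-S^\dagger\cL^\dagger S&=\sum_{k=1}^m[S,J_k]^\dagger[S,J_k]. \label{id2}
\end{align}
The idea is to transport the trial operator in Eq. (\ref{var}) along the evolution, which avoids any inversion of $\rho$. Fix $s$ and a continuous real function $\kappa(t)$. Let $S(t)$ solve
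\begin{equation}
\dot S=-\cL_t^\dagger S+\kappa S,\qquad\text{and set}\qquad q(t)\df\re\tr(S\dot\rho)-N_s(S). \label{transport}
\end{equation}
Because $\ddot\rho=\cL\dot\rho+\dot\cL\rho$, the derivative of $\tr(S\dot\rho)$ is $\kappa\tr(S\dot\rho)+\langle\dot\cL^\dagger S\rangle$. With $Y\df-i[B_\xi,\rho]$, Eq. (\ref{id1}) gives
\begin{equation}
\re\langle\dot\cL^\dagger S\rangle=\re\tr(SY)+\sum_k\re\big\langle D_k^\dagger[S,J_k]\big\rangle+\sum_k\re\big\langle D_k^\dagger[S^\dagger,J_k]\big\rangle.
\end{equation}
The operator $S^\dagger$ obeys the same equation as $S$. Applying Eq. (\ref{id2}) to both, we obtain
\begin{equation}
\frac{dN_s}{dt}=2\kappa N_s+\sum_k\bigg(\frac{\|[S,J_k]\sqrt\rho\|_2^2}{4s}+\frac{\|[S^\dagger,J_k]\sqrt\rho\|_2^2}{4(1-s)}\bigg).
\end{equation}
We now complete the squares. They leave behind $s\langle A_\xi\rangle$ and $(1-s)\langle A_\xi\rangle$, whose sum does not depend on $s$. Thus,
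\begin{align}
\dot q={}&\kappa q+\big[\re\tr(SY)-\kappa N_s(S)\big]+\langle A_\xi\rangle\nonumber\\
&-\sum_k\bigg(\frac{\|([S,J_k]-2sD_k)\sqrt\rho\|_2^2}{4s}+\frac{\|([S^\dagger,J_k]-2(1-s)D_k)\sqrt\rho\|_2^2}{4(1-s)}\bigg). \label{qdot}
\end{align}
For $\kappa>0$, Eq. (\ref{var}) applied to $\kappa S$ bounds the term in square brackets by $Q_s(\rho,Y)/\kappa$. Therefore,
\begin{equation}
\dot q\leq\kappa q+Q_s(\rho,Y)/\kappa+\langle A_\xi\rangle.
\end{equation}
Integrate this inequality from $t_0$ to $t$ and use $q(t_0)\leq Q_s(\rho(t_0),\dot\rho(t_0))$. The final value $S(t)$ can be prescribed freely, so we may take the supremum over it. Averaging over $\nu$ then yields
\begin{equation}
v(t)^2\leq e^{\int_{t_0}^t\kappa}\,v(t_0)^2+\int_{t_0}^te^{\int_{t'}^t\kappa}\Big[\frac{I_\rho(B_\xi)}{\kappa}+\langle A_\xi\rangle\Big]dt'. \label{linear}
\end{equation}
For constant $\kappa$ and $t\downarrow t_0$, this gives $2va\leq\kappa v^2+I_\rho(B_\xi)/\kappa+\langle A_\xi\rangle$. The infimum over $\kappa>0$ is Eq. (\ref{main}).

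To obtain Eq. (\ref{finite}), take $\epsilon>0$ and put
\begin{equation}
b\df\sqrt{I_\rho(B_\xi)}+\epsilon,\qquad w\df\Big[v(t_0)^2+\epsilon+\int_{t_0}^t\langle A_\xi\rangle\,dt'\Big]^{1/2}+\int_{t_0}^tb\,dt',\qquad\kappa\df\frac bw.
\end{equation}
Then $d(w^2)/dt\geq2wb+\langle A_\xi\rangle\geq\kappa w^2+I_\rho(B_\xi)/\kappa+\langle A_\xi\rangle$. Hence $w^2$ is at least the right-hand side of Eq. (\ref{linear}). Letting $\epsilon\to0$ completes the proof of Result 1.

For the Bures metric and a full-rank state, the derivation also gives the exact acceleration. At the time of interest, let $S$ be the Hermitian solution of $\dot\rho=\{\rho,S\}$. It attains the supremum in Eq. (\ref{var}) for $s=1/2$, and $v^2=\langle S^2\rangle$. If we transport it with $\kappa=0$, the differentiable functions $q\leq v^2$ touch at that time, so their derivatives agree. Eq. (\ref{qdot}) becomes
\begin{equation}
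2va=\langle i[B_\xi,S]\rangle+\langle A_\xi\rangle-\sum_k\|([S,J_k]-D_k)\sqrt\rho\|_2^2. \label{exact}
\end{equation}
Here $\langle i[B_\xi,S]\rangle$ is twice the Bures inner product of $\dot\rho$ and $Y$. The first inequality in Eq. (\ref{main}) is therefore saturated if and only if $D_k=[S,J_k]$ for all $k\geq1$ and $Y$ is a nonnegative multiple of $\dot\rho$.

\section{Optimality of the limit}

The right-hand side of Eq. (\ref{QAL}) keeps its form when we attach an ancilla and add a time-independent Hamiltonian. The analogous freedom for an open system is the following. An \emph{extension} at time $t_0$ consists of a finite-dimensional ancilla, a joint state $\rho(t_0)$, and a time-independent Lindblad generator $\cM$ on the joint space. The joint state evolves under $\cL_t+\cM$, where $\cL_t$ acts on the system alone. The speed and acceleration of an extension are those of the joint state, and $\omega$ denotes the reduced state of the system at $t_0$.

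We assume that $\id,J_1,\ldots,J_m$ are linearly independent at $t_0$, which means that the generator is written with the least number of jump operators at that time.

\medskip
\noindent\emph{Result 2.} Let $\omega$ have full rank, let $0<v<\infty$, and define
\begin{equation}
a_{\max}(\omega,v)\df\min_\xi\Big[\sigma_{B_\xi}+\frac{\langle A_\xi\rangle}{2v}\Big], \label{amax}
\end{equation}
with averages taken in $\omega$. In every regular metric, all extensions with reduced state $\omega$ and speed $v$ satisfy $a\leq a_{\max}(\omega,v)$. In the Bures metric, the supremum of $a$ over these extensions equals $a_{\max}(\omega,v)$. Full-rank joint states and an ancilla of dimension $2d$ suffice to approach it. If the reduced state is also left free, the supremum is
\begin{equation}
\cA(v)=\frac1{2v}\inf_{\kappa>0,\,\xi}\Big[\kappa v^2+\lambda_{\max}\big(A_\xi+B_\xi^2/\kappa\big)\Big], \label{SDP}
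\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue.

\medskip
The upper bound follows from Result 1 for the joint generator, with $\xi$ padded by zeros for the jump operators of $\cM$. Then $B_\xi$ and $A_\xi$ are unchanged and act on the system only.

The converse has a difficulty that is absent in parameter estimation. There, the state and its derivative with respect to the parameter can be prepared independently. Here the derivative is $\dot\rho$, which the generator dictates. By Eq. (\ref{exact}), any jump operator added to adjust $\dot\rho$ tends to lower the acceleration. We first find the best operator $S$ and then show that it can be realized with arbitrarily small loss.

\subsection{The optimal operator}

Let $|\psi\rangle\in V\df\mathbb{C}^d\otimes\mathbb{C}^d$ purify $\omega$. Since $\omega$ has full rank, the vectors $J_0|\psi\rangle,\ldots,J_m|\psi\rangle$ are linearly independent. The convex function
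\begin{equation}
F(\xi)\df2v\|B_\xi\psi\|+\sum_{k=1}^m\|D_k\psi\|^2
\end{equation}
therefore has bounded sublevel sets and attains its minimum. The entry $\xi_{00}$ only shifts $B_\xi$ by a multiple of the identity, so this minimum is $2v\,a_{\max}(\omega,v)$. Fix a minimizer and drop the subscript $\xi$.

Zero belongs to the subdifferential of $F$ at the minimizer. Hence there is a vector $u$ with $\|u\|\leq1$ and $\re\langle u|B\psi\rangle=\|B\psi\|$ such that, for all Hermitian $\zeta$,
\begin{equation}
v\re\sum_{k,l=0}^m\zeta_{kl}\langle u|J_k^\dagger J_l\psi\rangle+\re\sum_{k=1}^m\sum_{l=0}^m(-i)\zeta_{kl}\langle D_k\psi|J_l\psi\rangle=0. \label{stationary}
\end{equation}
Define $\phi_0\df-ivu$ and $\phi_k\df J_k\phi_0+D_k\psi$ for $k\geq1$. Then Eq. (\ref{stationary}) reads
\begin{equation}
\operatorname{Im}\sum_{k,l=0}^m\zeta_{kl}\langle\phi_k|J_l\psi\rangle=0,
\end{equation}
that is, the matrix $\langle\phi_k|J_l\psi\rangle$ is Hermitian.

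Let $P$ project onto the span of the vectors $J_l\psi$. Let $R$ send $J_l\psi$ to $\phi_l$ and vanish on the orthogonal complement of this span. We have just shown that $PR$ is Hermitian. Hence $T_*\df R+R^\dagger-PR$ is Hermitian and $T_*P=R$. In particular,
\begin{equation}
\|T_*\psi\|\leq v,\qquad[T_*,J_k]\psi=D_k\psi,\qquad\langle\psi|i[B,T_*]|\psi\rangle=2v\|B\psi\|. \label{Tstar}
\end{equation}

For a state $\tau$ and a Hermitian operator $T$ on $V$, denote the right-hand side of Eq. (\ref{exact}) by
\begin{equation}
W(\tau,T)\df\tr(\tau\,i[B,T])+\tr(\tau A)-\sum_k\|([T,J_k]-D_k)\sqrt\tau\|_2^2.
\end{equation}
This function is continuous and is unchanged when a multiple of the identity is added to $T$. Eq. (\ref{Tstar}) shows that
\begin{equation}
W(|\psi\rangle\langle\psi|,T_*)=2v\,a_{\max}(\omega,v). \label{Wstar}
\end{equation}

\subsection{Realization by time-independent couplings}

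Let $\tau$ be any full-rank state on $V$. Let $T$ be Hermitian with $\tr(\tau T)=0$ and $\tr(\tau T^2)<v^2$. We claim that there are extensions with full-rank joint state, the same system marginal as $\tau$, speed exactly $v$, and $2va$ arbitrarily close to $W(\tau,T)$.

Add one qubit to the ancilla and set
\begin{equation}
\rho_0\df\tau\otimes|0\rangle\langle0|,\qquad S_0\df T\otimes\id+\eta\,\id\otimes\sigma_x,\qquad\eta\df\sqrt{v^2-\tr(\tau T^2)}>0,
\end{equation}
so that $\tr(\rho_0S_0^2)=v^2$. We construct a time-independent generator $\cM_0$, with jump operators $K$, such that
\begin{equation}
(\cL_{t_0}+\cM_0)\rho_0=\{\rho_0,S_0\},\qquad[S_0,K]\sqrt{\rho_0}=0\quad\text{for every }K. \label{free}
\end{equation}
The first condition gives $\dot\rho$ the desired value. The second says that the added jumps cost nothing in Eq. (\ref{exact}).

The operator $E\df\{\tau,T\}-\cL_{t_0}\tau$ is Hermitian and traceless. For large $r$, $\tau'\df\tau+E/r$ is therefore a state. The reset generator $O\mapsto r(\tau'\tr O-O)$ maps $\tau$ to $E$. Its jump operators are $L=\sqrt{r\tau'}\,|\alpha\rangle\langle\beta|$, where $|\alpha\rangle$ and $|\beta\rangle$ run over an orthonormal basis of $V$. Replace each $L$ by
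\begin{equation}
K\df L\otimes\id+\frac1\eta[T,L]\otimes|0\rangle\langle1|. \label{dress}
\end{equation}
For every $x\in V$, we find
\begin{equation}
KS_0(x\otimes|0\rangle)=TLx\otimes|0\rangle+\eta Lx\otimes|1\rangle=S_0K(x\otimes|0\rangle),
\end{equation}
which is the second condition in Eq. (\ref{free}).

We also have $K\rho_0K^\dagger=L\tau L^\dagger\otimes|0\rangle\langle0|$. With respect to the added qubit, the diagonal blocks of $\{K^\dagger K,\rho_0\}$ are $\{L^\dagger L,\tau\}$ and $0$. The dissipator built from the operators $K$ thus maps $\rho_0$ to an operator with diagonal blocks $E$ and $0$. What is still missing from the first condition in Eq. (\ref{free}) is consequently off-diagonal, say $Z\otimes|1\rangle\langle0|+\text{h.c.}$ The Hamiltonian $iZ\tau^{-1}\otimes|1\rangle\langle0|+\text{h.c.}$ supplies exactly this term, and we include it in $\cM_0$. This proves Eq. (\ref{free}).

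The state $\rho_0$ does not have full rank. In Appendix B, we perturb $\rho_0$, $S_0$, and $\cM_0$ into full-rank extensions of speed $v$ for which Eq. (\ref{exact}) gives $2va\to W(\tau,T)$. This establishes the claim.

Finally, take $\tau=(1-\delta)|\psi\rangle\langle\psi|+\delta\,\omega\otimes\id/d$, which has full rank and marginal $\omega$. Take $T=\lambda[T_*-\tr(\tau T_*)\id]$ with $0<\lambda<1$. For small $\delta$, Eq. (\ref{Tstar}) gives $\tr(\tau T^2)<v^2$. Let $\delta\to0$ and then $\lambda\to1$. By Eq. (\ref{Wstar}), the acceleration approaches $a_{\max}(\omega,v)$.

\subsection{The largest acceleration at a given speed}

It remains to prove Eq. (\ref{SDP}). For any state $\omega$, set
\begin{equation}
\varphi(\omega)\df\inf_{\kappa>0,\,\xi}\Big[\kappa v^2+\tr\omega\big(A_\xi+B_\xi^2/\kappa\big)\Big].
\end{equation}
Optimizing over $\kappa$ and $\xi_{00}$ shows that $\varphi(\omega)=\inf_\xi[2v\sigma_{B_\xi}+\langle A_\xi\rangle]$. Hence $2va\leq\varphi(\omega)$ for every extension, and we have shown that this is optimal when $\omega$ has full rank.

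The function $\varphi$ is concave and nonnegative, so $\varphi((1-\delta)\omega+\delta\id/d)\geq(1-\delta)\varphi(\omega)$. Its supremum over full-rank states is therefore its supremum over all states, and $2v\cA(v)=\sup_\omega\varphi(\omega)$. The expression in square brackets is affine in $\omega$ and jointly convex in $(\kappa,\xi)$, and the set of states is compact and convex. By the minimax theorem \cite{sion}, the supremum and the infimum can be exchanged. This gives Eq. (\ref{SDP}) and completes the proof of Result 2.

By taking a Schur complement, $2v\cA(v)$ is the value of a semidefinite program. It is the infimum of $\kappa v^2+z$ subject to
\begin{equation}
\begin{pmatrix}z\id&B_\xi&D^\dagger\\ B_\xi&\kappa\id&0\\ D&0&\id\end{pmatrix}\geq0,
\end{equation}
where $D$ is the column with entries $D_1,\ldots,D_m$. For comparison, the operator-norm bound of Refs. \cite{kurdzialek,das} reads, in our notation,
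\begin{equation}
a\leq\min_\xi\Big[\|B_\xi\|+\frac{\|A_\xi\|}{2v}\Big]. \label{norm}
\end{equation}
Its right-hand side is never smaller than $\cA(v)$. In Section V, we give a qubit for which it is strictly larger at every speed.

\section{Saturation and maximum for closed systems}

We now set $m=0$. Let $U(t)$ be the propagator from $t_0$, and let $\rho_0$ denote the state at $t_0$. List the eigenvalues of $\rho$ as $p_1\geq\cdots\geq p_d$ and those of $\dot H$ as $g_1\geq\cdots\geq g_d$. Write $\bar r\df d+1-r$.

\medskip
\noindent\emph{Result 3.} For every regular metric and whenever $v>0$,
\begin{equation}
a^2\leq I_\rho(\dot H)\leq\cA_{\max}^2\df\frac12\sum_{r\leq d/2}c(p_r,p_{\bar r})\,(g_r-g_{\bar r})^2. \label{closed}
\end{equation}
The first inequality is saturated at a given time if and only if
\begin{equation}
[\dot H-\kappa H,\rho]=0\quad\text{for some real }\kappa. \label{sat}
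\end{equation}
It is saturated throughout an interval starting at $t_0$ on which $v>0$ if and only if
\begin{equation}
U^\dagger HU=\lambda(t)G+C(t),\qquad\lambda(t)>0,\qquad[C(t),\rho_0]=0, \label{all}
\end{equation}
for a fixed observable $G$. These conditions do not depend on the metric. For all spectra with $\cA_{\max}>0$, the value $|a|=\cA_{\max}$ is attained, and it can be sustained in time.

\medskip
To prove this, put $\tilde H\df U^\dagger HU$. Since $H$ commutes with itself, $d\tilde H/dt=U^\dagger\dot HU$. The operator $x(t)\df-i[\tilde H(t),\rho_0]$ moves in a fixed real vector space, on which $\|\cdot\|_{\rho_0}$ is a Euclidean norm. Unitary invariance of the metric gives
\begin{equation}
v=\|x\|_{\rho_0},\qquad I_\rho(\dot H)=\|\dot x\|_{\rho_0}^2.
\end{equation}
The first inequality in Eq. (\ref{closed}) now says that the length of a vector changes no faster than the vector itself. Equality means $\dot x=\kappa x$, which is Eq. (\ref{sat}). Equality throughout an interval means $x(t)=\lambda(t)x(t_0)$ with $\lambda>0$, which is Eq. (\ref{all}) with $G=\tilde H(t_0)$.

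Conversely, choose any $G$ with $[G,\rho_0]\neq0$, and continuously differentiable $\lambda$ and Hermitian $C$ as in Eq. (\ref{all}). Solving $\dot U=-iU(\lambda G+C)$ and setting $H=U(\lambda G+C)U^\dagger$ produces a saturating evolution. Eq. (\ref{all}) is thus a complete parametrization. The family $H=\lambda(t)G$ found by Pati \cite{pati} is the case $C=0$.

The second inequality in Eq. (\ref{closed}) is proved in Appendix C. For the Bures metric it is due to Fiderer, Fra\"{\i}sse, and Braun \cite{fiderer}, and we adapt their method to all regular metrics. To attain it, let $G$ have eigenvalues $g_r$ and eigenvectors $|g_r\rangle$. For $r\leq d/2$, let the eigenvectors of $\rho_0$ belonging to $p_r$ and $p_{\bar r}$ be $(|g_r\rangle\pm|g_{\bar r}\rangle)/\sqrt2$. Then Eq. (\ref{skew}) gives $I_{\rho_0}(G)=\cA_{\max}^2$. Taking $\dot\lambda=1$ and $C$ constant in Eq. (\ref{all}), we have $a=\cA_{\max}$ at all later times. This completes the proof of Result 3.

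Consider a pure qubit with Bloch vector $\mathbf a$ and $H=\mathbf h\cdot\boldsymbol\sigma$. Eq. (\ref{sat}) says that the components of $\mathbf h$ and $\dot{\mathbf h}$ orthogonal to $\mathbf a$ are collinear, and $\cA_{\max}=|\dot{\mathbf h}|$. These are the saturation condition and the maximal bound of Ref. \cite{CCBA}. Table I places our results next to the earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}\hline\hline
\textbf{Source}&\textbf{Setting}&\textbf{Metric}&\textbf{Attainability}\\\hline
Refs. \cite{pati,AC,CCBA}&Pure, unitary&Fubini-Study&Qubits, and $H=\lambda(t)G$\\\hline
Refs. \cite{WL,kurdzialek,das}&Lindblad, estimation&Bures&Short and long times\\\hline
Result 1&Any rank, Lindblad&All regular&Sharp coefficients\\\hline
Result 2&Lindblad, with ancilla&Bures&Exact at every speed\\\hline
Result 3&Any rank, unitary&All regular&All saturating evolutions\\\hline
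\end{tabular}
\caption{Scope of the acceleration limits and of the related metrological bounds.}
\end{table}

\section{Illustrative examples}

We discuss three examples. The first shows that the dissipative term in Eq. (\ref{main}) is needed and has the best coefficient. The second evaluates $\cA(v)$. The third shows that maximal acceleration occurs in more cases than were previously identified.

\subsection{Acceleration with a constant Hamiltonian}

Take a qutrit with
\begin{equation}
H=i\Omega\big(|2\rangle\langle1|-|1\rangle\langle2|\big),\qquad J=\sqrt\gamma\,|\chi(t)\rangle\langle0|,\qquad|\chi(t)\rangle\df\cos(\Omega t)|1\rangle+\sin(\Omega t)|2\rangle.
\end{equation}
Starting from $|0\rangle$, the solution of Eq. (\ref{ME}) is $\rho=(1-p)|0\rangle\langle0|+p|\chi\rangle\langle\chi|$ with $p=1-e^{-\gamma t}$. For $t>0$, Eq. (\ref{metric}) gives
\begin{equation}
v^2=p\Omega^2+\frac{f(0)\gamma^2(1-p)}{2p}.
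\end{equation}
Choose $\xi=0$. Since $\dot H=0$ and $J^\dagger\dot J=0$, we have $B_0=0$ and $\langle A_0\rangle=\Omega^2\dot p$. Differentiating $v^2$, we find
\begin{equation}
a=\frac{\langle A_0\rangle}{2v}\Big[1-\frac{f(0)\gamma^2}{2\Omega^2p^2}\Big].
\end{equation}
The bracket tends to one as $\Omega/\gamma\to\infty$ at fixed $\gamma t$. The coefficient of $\langle A_\xi\rangle$ in Eq. (\ref{main}) therefore cannot be lowered for any regular metric. By Result 3, neither can the coefficient of $\sqrt{I_\rho(B_\xi)}$.

For $\Omega=0$ the generator is constant, and yet $a\to-\infty$ as $t\downarrow0$. This explains why the limit for open systems is one-sided.

\subsection{The exact limit for a decaying qubit}

Let $H=h(t)\sigma_z+H_0$, with $H_0$ constant, and $J=\sqrt\gamma\,|0\rangle\langle1|$. Let $p\df\langle1|\omega|1\rangle$. For $\xi_{01}=0$ and $y\df\gamma\xi_{11}$, Eqs. (\ref{B}) and (\ref{A}) give
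\begin{equation}
2v\sigma_{B_\xi}+\langle A_\xi\rangle=2v|2\dot h-y|\sqrt{p(1-p)}+py^2/\gamma. \label{qubit}
\end{equation}
When $\omega$ is diagonal, a nonzero $\xi_{01}$ only adds $\gamma|\xi_{01}|^2$ to $\sigma_{B_\xi}^2$ and $|\xi_{01}|^2$ to $\langle A_\xi\rangle$. Thus $2v\cA(v)$ is obtained by minimizing Eq. (\ref{qubit}) over $y$ and then maximizing over $p$.

Assume $\dot h\neq0$. If $\gamma v\sqrt{(1-p)/p}\leq2|\dot h|$, the minimum over $y$ is $4v|\dot h|\sqrt{p(1-p)}-\gamma v^2(1-p)$. For smaller $p$, it is $4p\dot h^2/\gamma$, which increases with $p$. With $\theta\df\gamma v/4$, the first expression is largest at $\sqrt{(1-p)/p}=[(\dot h^2+\theta^2)^{1/2}-\theta]/|\dot h|$, which lies in its range of validity. We arrive at
\begin{equation}
\cA(v)=\sqrt{\dot h^2+\Big(\frac{\gamma v}{4}\Big)^2}-\frac{\gamma v}{4}. \label{decay}
\end{equation}
As $\gamma\to0$, this becomes the maximal bound $|\dot h|$ of Ref. \cite{CCBA}. At high speed, it falls off as $2\dot h^2/(\gamma v)$.

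In Eq. (\ref{norm}), convexity and the symmetry under conjugation by $\sigma_z$ again allow us to take $\xi_{01}=0$. That bound is then $|\dot h|-\theta/2$ for $\theta\leq|\dot h|$, and $\dot h^2/(2\theta)$ otherwise. It exceeds Eq. (\ref{decay}) at every $v>0$. At $\theta=|\dot h|$, for instance, it gives $|\dot h|/2$, whereas the optimum is $(\sqrt2-1)|\dot h|$.

Finally, the choice $y=2\dot h$ in Eq. (\ref{finite}) yields $v(t)^2\leq v(0)^2+(4/\gamma)\int_0^t\dot h^2dt'$. Under a linear ramp, the speed of any extension grows at most as $\sqrt t$, in every regular metric.

\subsection{Maximal acceleration with $\mathbf a\cdot\mathbf h\neq0$}

In Eq. (\ref{all}), take $\rho_0=|0\rangle\langle0|$, $G=\sigma_x$, and $C=h_0\sigma_z$ with a constant $h_0\neq0$. Then $v=\lambda$, $\dot H=\dot\lambda\,U\sigma_xU^\dagger$, and
\begin{equation}
|a|=|\dot\lambda|=|\dot{\mathbf h}|=\cA_{\max},\qquad\mathbf a\cdot\mathbf h=h_0.
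\end{equation}
Whenever $\dot\lambda\neq0$, the field changes direction and is not orthogonal to the Bloch vector, but the acceleration is maximal. The last row of Table II in Ref. \cite{CCBA}, which excludes this case, must therefore be amended. For a pure qubit, $I_\rho(\dot H)=\dot{\mathbf h}^2-(\mathbf a\cdot\dot{\mathbf h})^2$. The necessary and sufficient condition for $|a|=\cA_{\max}$ is thus Eq. (\ref{sat}) together with $\mathbf a\cdot\dot{\mathbf h}=0$. Since $\mathbf a\cdot\dot{\mathbf h}=d(\mathbf a\cdot\mathbf h)/dt$, the mean energy has to be stationary, but it need not vanish.

\section{Conclusion}

We derived an acceleration limit for driven Lindblad dynamics (Eq. (\ref{main})) and its finite-time form (Eq. (\ref{finite})). Both hold for states of any rank and for all regular monotone metrics, so the freedom in choosing a metric does not affect the form of the limit. For the Bures metric, we proved that the optimized limit (Eq. (\ref{amax})) is the exact supremum over all extensions. No better bound that is valid for all extensions can be written in terms of the driven generator, the state of the system, and the speed. The key step was to modify arbitrary jump operators so that they steer the state without reducing its speed (Eq. (\ref{dress})). The largest acceleration at a given speed is a semidefinite program (Eq. (\ref{SDP})), with the closed form in Eq. (\ref{decay}) for a decaying qubit. For closed systems, we parametrized all saturating evolutions (Eq. (\ref{all})) and found the maximal acceleration for given spectra (Eq. (\ref{closed})).

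\medskip
These results have limits. Result 2 concerns a single instant, and it uses an ancilla and couplings that depend on the state and may be strong. We do not claim that one fixed extension can follow the optimal acceleration for a finite time. For metrics other than the Bures metric, we showed that the coefficients are sharp, but we did not find the optimum for each open-system generator. These two questions, along with non-Markovian dynamics and unbounded generators, remain open.

\appendix

\section{Derivations of Eqs. (\ref{id1}) and (\ref{id2})}

The adjoint generator is $\cL^\dagger S=i[H,S]+\sum_k\big(J_k^\dagger SJ_k-\frac12\{J_k^\dagger J_k,S\}\big)$. For a single jump operator, the time derivative of the dissipative part is
\begin{equation}
\dot J^\dagger SJ+J^\dagger S\dot J-\frac12\{\dot J^\dagger J+J^\dagger\dot J,S\}=\dot J^\dagger[S,J]+[J^\dagger,S]\dot J+\frac12[\dot J^\dagger J-J^\dagger\dot J,S].
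\end{equation}
Summing over the jump operators gives Eq. (\ref{id1}) for $\xi=0$.

For general $\xi$, put $\Delta_k\df-i\sum_l\xi_{kl}J_l$ and $\Xi\df\sum_{k,l}\xi_{kl}J_k^\dagger J_l$. The index $k=0$ may be included in the sum in Eq. (\ref{id1}), because $[S,J_0]=0$. Since $\xi$ is Hermitian, the terms containing $J_k^\dagger SJ_l$ cancel, and
\begin{equation}
\sum_{k=0}^m\big(\Delta_k^\dagger[S,J_k]+[J_k^\dagger,S]\Delta_k\big)=-i[\Xi,S].
\end{equation}
This cancels the term $i[\Xi,S]$ added to $i[B_0,S]$, which proves Eq. (\ref{id1}).

In Eq. (\ref{id2}), which is Lindblad's dissipation identity \cite{lindblad}, the Hamiltonian part drops out by the Leibniz rule. Each jump operator contributes
\begin{equation}
J^\dagger S^\dagger SJ-J^\dagger S^\dagger JS-S^\dagger J^\dagger SJ+S^\dagger J^\dagger JS=[S,J]^\dagger[S,J].
\end{equation}

\section{Passage to full-rank states}

We keep the notation of Section III B. Let $\Pi\df|1\rangle\langle1|$ act on the added qubit, and let $M>0$ be a constant to be chosen. For small $\epsilon>0$, define
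\begin{equation}
\rho_\epsilon\df\tau\otimes\big[(1-\epsilon)|0\rangle\langle0|+\epsilon\Pi\big],\qquad\hat S_\epsilon\df T\otimes\id+\id\otimes\big[\eta_\epsilon\sigma_x+M(\Pi-\epsilon\id)\big],
\end{equation}
with $\eta_\epsilon\df[\eta^2-M^2\epsilon(1-\epsilon)]^{1/2}$. The state $\rho_\epsilon$ has full rank and the same system marginal as $\tau$. Moreover, $\tr(\rho_\epsilon\hat S_\epsilon)=0$ and $\tr(\rho_\epsilon\hat S_\epsilon^2)=v^2$.

We have $\hat S_0=S_0+M\id\otimes\Pi$, and $\id\otimes\Pi$ annihilates both $\rho_0$ and $K\sqrt{\rho_0}$. Hence Eq. (\ref{free}) also holds with $\hat S_0$ in place of $S_0$. The traceless Hermitian operator
\begin{equation}
E_\epsilon\df\{\rho_\epsilon,\hat S_\epsilon\}-(\cL_{t_0}+\cM_0)\rho_\epsilon
\end{equation}
is smooth in $\epsilon$ and vanishes at $\epsilon=0$, so $E_\epsilon=\epsilon E'+O(\epsilon^2)$. The block $\langle1|E'|1\rangle$ equals $2M\tau$ plus an operator that does not depend on $M$. Fix $M$ so large that this block is positive definite.

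For large $\Gamma$, the operator $\rho_0+E'/\Gamma$ is then positive definite. Indeed, its $00$ block is $\tau+O(\Gamma^{-1})$, and the Schur complement of that block is $\langle1|E'|1\rangle/\Gamma+O(\Gamma^{-2})$. Fix such a $\Gamma$. For small $\epsilon$, it follows that $\rho'_\epsilon\df\rho_\epsilon+E_\epsilon/(\Gamma\epsilon)$ is a state.

Add to $\cM_0$ the reset generator $O\mapsto\Gamma\epsilon(\rho'_\epsilon\tr O-O)$, which maps $\rho_\epsilon$ to $E_\epsilon$. The resulting extension satisfies $\dot\rho=\{\rho_\epsilon,\hat S_\epsilon\}$ at $t_0$, so its Bures speed is exactly $v$. Since $[\hat S_\epsilon,J_k]=[T,J_k]\otimes\id$, Eq. (\ref{exact}) for the joint generator gives
\begin{equation}
2va=W(\tau,T)-\sum_{K'}\|[\hat S_\epsilon,K']\sqrt{\rho_\epsilon}\|_2^2,
\end{equation}
where $K'$ runs over all the time-independent jump operators. Those of the last reset generator are $O(\sqrt\epsilon)$. The terms coming from $\cM_0$ tend to zero by Eq. (\ref{free}). Therefore $2va\to W(\tau,T)$ as $\epsilon\to0$.

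\section{Derivation of the second inequality in Eq. (\ref{closed})}

From Eq. (\ref{skew}), for $x,y>0$,
\begin{equation}
\partial_x\partial_yc(x,y)=-\int\frac{2s(1-s)xy}{[sx+(1-s)y]^3}\,d\nu(s)\leq0. \label{submod}
\end{equation}
Set $c_{ij}\df c(p_i,p_j)$ for $i<j$ and $c_{ij}\df0$ otherwise. For $k<l$, define
\begin{equation}
w_{kl}\df c_{kl}-c_{k+1,l}-c_{k,l-1}+c_{k+1,l-1}.
\end{equation}
For $l=k+1$, we have $w_{kl}=c_{kl}\geq0$. For $l\geq k+2$, $w_{kl}\geq0$ follows by integrating Eq. (\ref{submod}) over $[p_{k+1},p_k]\times[p_l,p_{l-1}]$, using $c(x,x)=0$ and the continuity of $c$. A telescoping sum gives $c_{ij}=\sum_{i\leq k<l\leq j}w_{kl}$. Hence
\begin{equation}
I_\rho(\dot H)=2\sum_{k<l}w_{kl}\,\|\dot H^{(kl)}\|_2^2, \label{blocks}
\end{equation}
where $\dot H^{(kl)}$ is the block of $\dot H$ with rows $i\leq k$ and columns $j\geq l$ in the eigenbasis of $\rho$.

This block has $n=\min(k,d+1-l)\leq d/2$ singular values $z_1\geq\cdots\geq z_n$. Let $u_r$ and $u'_r$ be its left and right singular vectors. They lie in orthogonal subspaces, so the $2n$ vectors $e_r^\pm\df(u_r\pm u'_r)/\sqrt2$ are orthonormal, and
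\begin{equation}
2z_r=\langle e_r^+|\dot H|e_r^+\rangle-\langle e_r^-|\dot H|e_r^-\rangle.
\end{equation}
By Ky Fan's principle \cite{bhatia}, the sum of the expectation values of a Hermitian matrix in $j$ orthonormal vectors lies between the sums of its $j$ smallest and $j$ largest eigenvalues. Thus $\sum_{r\leq j}2z_r\leq\sum_{r\leq j}(g_r-g_{\bar r})$ for all $j\leq n$. Such a weak majorization between nonnegative decreasing sequences implies the same inequality for the sums of squares \cite{bhatia}, that is,
\begin{equation}
\|\dot H^{(kl)}\|_2^2\leq\frac14\sum_{r\leq n}(g_r-g_{\bar r})^2.
\end{equation}
Insert this into Eq. (\ref{blocks}). The condition $r\leq n$ is the same as $r\leq k<l\leq\bar r$, so the coefficient of $(g_r-g_{\bar r})^2$ is $c_{r\bar r}/2$. This gives $I_\rho(\dot H)\leq\cA_{\max}^2$.

\end{document}
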